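# A Short Proof of the Translation Formula for Submodule Categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* For an artin algebra or a locally bounded algebra $\Lambda$, Ringel and Schmidmeier have shown that the Auslander-Reiten translation in the submodule category $\mathcal S(\Lambda)$ is given by $\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}$. We prove this formula by dualizing one left exact sequence of Hom groups. The argument does not assume the existence of Auslander-Reiten sequences in any category; those in $\mathcal S(\Lambda)$ are obtained together with the formula.

Mathematics Subject Classification: *16G70*

Keywords: *submodule categories, Auslander-Reiten translation, minimal monomorphisms*

&nbsp;

Let $\Lambda$ be an artin algebra. The objects of the submodule category $\mathcal S=\mathcal S(\Lambda)$ are the monomorphisms between finitely generated $\Lambda$-modules, usually written as inclusions $(A\subseteq B)$, and its morphisms are the commutative squares. Any map $h\colon K\to L$ gives rise to such an object. Extend an injective envelope $\operatorname{Ker}h\to \operatorname{I}\operatorname{Ker}h$ to a map $e\colon K\to\operatorname{I}\operatorname{Ker}h$ and form the *minimal monomorphism*

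$$\operatorname{Mimo}(h)=\begin{bmatrix}h\\ e\end{bmatrix}\colon\quad K\longrightarrow L\oplus\operatorname{I}\operatorname{Ker}h .$$

The main theorem of Ringel and Schmidmeier [RS, Theorem 5.1] expresses the Auslander-Reiten translate of $X=(A\subseteq B)$ as

$$\tau_{\mathcal S}(X)\;\cong\;\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}(X).$$

Here $\operatorname{Cok}(X)$ is the projection $B\to B/A$, and its image under $\tau_\Lambda$ is to be represented by a map between modules without nonzero injective direct summands.

The original proof passes through the category $\mathcal H$ of all maps. Approximations and a theorem of Auslander and Smalø [AS] show that $\mathcal S$ has Auslander-Reiten sequences. These are compared with the Auslander-Reiten sequences in $\mathcal H$, then a translate in $\mathcal H$ is computed, and finally its kernel is identified with a minimal monomorphism. Xiong, Zhang and Zhang [XZZ] follow the same route for chains of submodules, and the comparison step is put in a general framework in [GKKP1]. Luo and Zhu [LZ] give a different proof, which applies to a class of exact categories over a field. They treat some exceptional sequences separately and transfer the others, in two stages, to a category of functors on the stable category.

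Our proof needs no approximations, no transfer of sequences and no list of exceptional sequences. Choose maps $d\colon Q\to P$ and $r\colon R\to P$ between projective modules such that $d$ presents $B$ and $r$ provides generators for $A$. The Nakayama functor $\nu$ of $\Lambda$ yields a morphism in $\mathcal S$,

$$\delta=[\,\nu d\;\;\nu r\,]\colon\quad(\nu Q\subseteq\nu Q\oplus\nu R)\longrightarrow(\nu P\subseteq\nu P).$$

Its kernel represents $\tau_\Lambda\operatorname{Cok}(X)$, by the definition of $\tau_\Lambda$. The key observation is that the cokernel of $\operatorname{Hom}(-,\delta)$ is $D\operatorname{Hom}(X,-)$. Three short lemmas, proved in Sections 1 and 2, turn these two facts into the formula (Theorem 3.1). Section 4 is not needed for the proof. There we recover two further results of [RS], among them the periodicity of $\tau_{\mathcal S}$ over commutative uniserial rings.

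Several ingredients are known. Presenting $B$ and $B/A$ by means of the same module $P$ is also the first step of the proof in [RS]. The lemmas in Section 1 are variants of results in [RS, Sections 4 and 5]; see also [XZZ, Section 1] and the general treatment in [GKKP2]. Lemma 2.1 is the classical socle argument of Auslander and Reiten. For exact categories see [GR, 9.3] and in particular [LNP, Section 2], where both end terms are assumed to be indecomposable. Our contribution is to run the classical proof of the Auslander-Reiten formula inside $\mathcal S$, by means of $\delta$. None of the results just mentioned is used without proof.

*Notation:* Let $k$ be a commutative artinian ring and $D$ the usual duality for $k$-modules of finite length. As in [RS], we allow $\Lambda$ to be an artin $k$-algebra or a locally bounded $k$-algebra. Modules are unitary and of finite length over $k$. Unlike [RS], we compose maps from right to left. Two maps are *stably isomorphic* if they are isomorphic as arrows of $\overline{\operatorname{mod}}\,\Lambda$, the module category modulo the maps which factor through an injective module.

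We use two textbook facts about $\nu=D\operatorname{Hom}_\Lambda(-,\Lambda)$, see [ARS, Chapters II and IV].

**(N)** If $P$ is projective, then $\nu P$ is injective, and $D\operatorname{Hom}(P,V)\cong\operatorname{Hom}(V,\nu P)$ naturally in $P$ and $V$.

**(T)** The equivalence $\tau_\Lambda\colon\underline{\operatorname{mod}}\,\Lambda\to\overline{\operatorname{mod}}\,\Lambda$ sends a module with projective presentation $d\colon Q\to P$ to $\operatorname{Ker}\nu d$. On maps, it is computed by lifting to the presentations, applying $\nu$ and restricting to the kernels. Up to stable isomorphism, the result depends neither on the lifting nor on the presentations, which need not be minimal.

A short sequence in $\mathcal S$ is exact if it is exact in both components. The sequence of factor modules is then exact too, by the snake lemma. Since $\mathcal S$ is closed under extensions and direct summands in the length category $\mathcal H$, the functor $\operatorname{Ext}^1$, Fitting's lemma and the Krull-Remak-Schmidt theorem are available. An object $N$ is *injective in $\mathcal S$* if $\operatorname{Ext}^1(Y,N)=0$ for all $Y\in\mathcal S$, and projective objects are defined dually. As usual, $\tau_{\mathcal S}$ is zero on projective objects and is extended additively to direct sums.

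## 1. Reduced Objects

We isolate the one property of minimal monomorphisms that will be needed.

*Definition:* An object of $\mathcal S$ is *reduced* if it has no nonzero direct summand $(N_1\subseteq N_0)$ in which both $N_1$ and $N_0$ are injective modules.

**Lemma 1.1.** (Minimal monomorphisms are reduced)
*Let $h\colon K\to L$ be a map between modules without nonzero injective direct summands. Then $\operatorname{Mimo}(h)$ is reduced and stably isomorphic to $h$.*

*Proof:* Write $m=\operatorname{Mimo}(h)$. The projection $L\oplus\operatorname{I}\operatorname{Ker}h\to L$ gives the stable isomorphism. Let $(N_1\subseteq N_0)$ be a direct summand of $m$ consisting of injective modules. Then $N_1$ is a summand of $K$, so $N_1=0$ and therefore $N_0\cap m(K)=0$. Since $m(K)$ contains the essential submodule $e(\operatorname{Ker}h)$ of $\operatorname{I}\operatorname{Ker}h$, we get $N_0\cap\operatorname{I}\operatorname{Ker}h=0$. Thus the injective module $N_0$ embeds into $L$, and so it is zero. ✓

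**Lemma 1.2.** (Reduced objects split off)
*If $M,T\in\mathcal S$ are stably isomorphic and $M$ is reduced, then $M$ is isomorphic to a direct summand of $T$. If $T$ is reduced as well, then $M\cong T$.*

*Proof:* Write $M=(m\colon M_1\to M_0)$ and $T=(t\colon T_1\to T_0)$, and let the maps $a_i\colon M_i\to T_i$ represent a stable isomorphism. Then $a_0m-ta_1=yx$, where the target of $x$ is an injective module. As $m$ is a monomorphism, $x=x'm$ for some $x'$. Hence $a=(a_1,\,a_0-yx')$ is a morphism $M\to T$ in $\mathcal S$ which represents the same stable isomorphism. In the same way, the inverse is represented by a morphism $b\colon T\to M$.

Both components of $c=1-ba$ factor through injective modules. For large $n$, Fitting's lemma shows that $\operatorname{Im}c^n$ is a direct summand of $M$ on which $c$ is invertible. Both modules of this summand are therefore injective, so the summand is zero. Thus $c$ is nilpotent and $ba$ is invertible. The last assertion follows by comparing lengths. ✓

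## 2. Recognizing Auslander-Reiten Sequences

The following criterion produces an Auslander-Reiten sequence from an embedding of functors on $\mathcal S$. The indecomposability of the first term is part of the conclusion.

**Lemma 2.1.** (The socle argument)
*Let $X\in\mathcal S$ be indecomposable, and let $M\in\mathcal S$ be a nonzero object with no nonzero direct summand that is injective in $\mathcal S$. If $\operatorname{Ext}^1(-,M)$ is isomorphic to a subfunctor of $D\operatorname{Hom}(X,-)$, then there is an Auslander-Reiten sequence $0\to M\to E\to X\to0$ in $\mathcal S$.*

*Proof:* Regard $\operatorname{Ext}^1(-,M)$ as a subfunctor of $D\operatorname{Hom}(X,-)$. A morphism $u\colon Y'\to Y$ sends $\psi\in D\operatorname{Hom}(X,Y)$ to the form $\psi u=\psi(u\circ-)$; on extensions this is the pull-back along $u$. Fix a nonzero $\varphi\in D\operatorname{End}(X)$ which vanishes on the radical of the local ring $\operatorname{End}(X)$.

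We claim that each nonzero $\psi\in D\operatorname{Hom}(X,Y)$ satisfies $\psi v=\varphi$ for some $v\colon X\to Y$. The forms $\psi v$ make up a $k$-submodule $W$ of $D\operatorname{End}(X)$. If $s\in\operatorname{End}(X)$ lies in the annihilator $W^\perp$, then $\psi(vs)=0$ for all $v$. Since $\psi\ne0$, the map $s$ is not invertible, and so $\varphi(s)=0$. Hence $\varphi\in W^{\perp\perp}=W$, as claimed.

For each nonzero direct summand $N$ of $M$, the subfunctor $\operatorname{Ext}^1(-,N)$ is nonzero, so $\varphi\in\operatorname{Ext}^1(X,N)$ by the claim. This cannot hold for two complementary summands. Thus $M$ is indecomposable, and $\varphi$ is the class of a nonsplit exact sequence

$$0\longrightarrow M\overset{i}{\longrightarrow}E\overset{q}{\longrightarrow}X\longrightarrow0 .$$

If $u\colon Y\to X$ is not a split epimorphism, then $uv$ is in the radical for every $v\colon X\to Y$. So $\varphi u=0$, which means that $u$ factors through $q$. Hence $q$ is right almost split.

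If $a\colon M\to Y$ does not factor through $i$, then the push-out $a\varphi$ does not split, so its epimorphism factors through $q$. The induced map $b\colon Y\to M$ on the kernels satisfies $ba\varphi=\varphi$. Then $ba$ is not nilpotent, hence invertible, and $a$ is a split monomorphism. Thus $i$ is left almost split. ✓

## 3. The Translation Formula

We can now prove the theorem of Ringel and Schmidmeier.

**Theorem 3.1.** (The formula $\tau_{\mathcal S}=\operatorname{Mimo}\tau_\Lambda\operatorname{Cok}$)
*Let $X=(A\subseteq B)$ be an object of $\mathcal S(\Lambda)$ with cokernel $g\colon B\to C$. Let $h$ be any representative of $\tau_\Lambda(g)$ whose source and target have no nonzero injective direct summands, and put $M=\operatorname{Mimo}(h)$.*

1. *If $X$ is indecomposable and not projective, then $\mathcal S(\Lambda)$ has an Auslander-Reiten sequence $0\to M\to E\to X\to 0$.*
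2. *For every $X$ we have $\tau_{\mathcal S}(X)\cong M$.*

*Proof:* *Step 1.* We realize $M$ as a direct summand of a kernel. Choose a projective presentation

$$Q\overset{d}{\longrightarrow}P\overset{p}{\longrightarrow}B\longrightarrow0$$

and a map $r\colon R\to P$ with $R$ projective and $pr(R)=A$. Put

$$I=(\nu Q\subseteq\nu Q\oplus\nu R),\qquad J=(\nu P\subseteq\nu P),\qquad\delta=[\,\nu d\;\;\nu r\,]\colon I\to J .$$

The kernel $T$ and the image $Z$ of $\delta$, formed in each component, are subobjects of $I$ and $J$ and hence lie in $\mathcal S$. So we have an exact sequence in $\mathcal S$,

$$0\longrightarrow T\longrightarrow I\longrightarrow Z\longrightarrow0,\qquad Z\subseteq J.\tag{1}$$

The map $[\,d\;\;r\,]\colon Q\oplus R\to P$ is a projective presentation of $C$, and $g$ lifts to the identity of $P$ and the inclusion $Q\to Q\oplus R$. By (T), the object

$$T=\big(\operatorname{Ker}\nu d\subseteq\operatorname{Ker}[\,\nu d\;\;\nu r\,]\big)$$

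is stably isomorphic to $h$. By Lemmas 1.1 and 1.2, the object $M$ is reduced and is a direct summand of $T$.

*Step 2.* We compute $D\operatorname{Hom}(X,-)$. Let $Y=(U\subseteq V)$ be in $\mathcal S$, with projection $\pi\colon V\to V/U$. Since $I=(\nu Q\subseteq\nu Q)\oplus(0\subseteq\nu R)$, we have

$$\operatorname{Hom}(Y,I)=\operatorname{Hom}(V,\nu Q)\oplus\operatorname{Hom}(V/U,\nu R),\qquad\operatorname{Hom}(Y,J)=\operatorname{Hom}(V,\nu P).$$

In particular, $\operatorname{Hom}(-,I)$ is exact, so $I$ is injective in $\mathcal S$.

A morphism $X\to Y$ is the same as a map $u\colon P\to V$ with $ud=0$ and $ur(R)\subseteq U$. In other words, the sequence

$$0\to\operatorname{Hom}(X,Y)\to\operatorname{Hom}(P,V)\xrightarrow{\;u\,\mapsto\,(ud,\;\pi ur)\;}\operatorname{Hom}(Q,V)\oplus\operatorname{Hom}(R,V/U)$$

is exact. By (N), the dual of its last map is $(a,b)\mapsto(\nu d)a+(\nu r)b\pi$, and this is $\operatorname{Hom}(Y,\delta)$. Thus $D$ yields an exact sequence, natural in $Y$,

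$$\operatorname{Hom}(Y,I)\xrightarrow{\operatorname{Hom}(Y,\delta)}\operatorname{Hom}(Y,J)\longrightarrow D\operatorname{Hom}(X,Y)\longrightarrow0 .\tag{2}$$

*Step 3.* We apply Lemma 2.1. As $\operatorname{Ext}^1(Y,I)=0$, the sequences (1) and (2) give, naturally in $Y$,

$$\operatorname{Ext}^1(Y,M)\;\subseteq\;\operatorname{Ext}^1(Y,T)\;\cong\;\frac{\operatorname{Hom}(Y,Z)}{\delta\operatorname{Hom}(Y,I)}\;\subseteq\;\frac{\operatorname{Hom}(Y,J)}{\delta\operatorname{Hom}(Y,I)}\;\cong\;D\operatorname{Hom}(X,Y).$$

If a direct summand $N$ of $M$ is injective in $\mathcal S$, then the projection $T\to N$ extends to $I$ by (1). So $N$ is a summand of $I$ and consists of injective modules. Since $M$ is reduced, $N=0$.

Let $X$ be indecomposable. If $M\neq0$, then Lemma 2.1 provides an Auslander-Reiten sequence $0\to M\to E\to X\to0$. If $M=0$, then $B$ and $C$ are projective modules, so $X\cong(A\subseteq A)\oplus(0\subseteq C)$ is projective and $\tau_{\mathcal S}(X)=0$. This proves the first assertion, and the second one for indecomposable $X$.

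In general, write $X=\bigoplus X_j$ with $X_j$ indecomposable. By what we have shown, $\bigoplus\tau_{\mathcal S}(X_j)$ is stably isomorphic to $h$, and it is reduced by the Krull-Remak-Schmidt theorem. Lemma 1.2 shows that it is isomorphic to $M$. ✓

*Example.* Let $\Lambda$ be a commutative uniserial ring of length $n$ with radical generator $z$, and let $X=(z^c\Lambda/z^b\Lambda\subseteq\Lambda/z^b\Lambda)$ where $0<c<b<n$. Here $\nu$ is isomorphic to the identity, and we may take $P=Q=R=\Lambda$, $d=z^b$ and $r=z^c$. Then

$$T=\big(\{(x,0): z^bx=0\}\subseteq\{(x,y): z^bx+z^cy=0\}\big).$$

The substitution $(x,y)\mapsto(z^{b-c}x+y,\;x)$ identifies $T$ with the map

$$\begin{bmatrix}z^{b-c}\\ \mathrm{incl}\end{bmatrix}\colon\quad z^{n-b}\Lambda\longrightarrow z^{n-c}\Lambda\oplus\Lambda .$$

Up to isomorphism, this is the minimal monomorphism for the projection $\Lambda/z^b\Lambda\to\Lambda/z^c\Lambda$. So in this case $T$ itself is $\tau_{\mathcal S}(X)$.

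## 4. Two Consequences

We deduce the existence statement for $\mathcal S(\Lambda)$ in [RS, Theorem 2.5] and the periodicity result [RS, Corollary 6.5]. The use of rotated triangles for the latter is due to Ringel and Schmidmeier.

**Corollary 4.1.** (Existence on both sides)
*Each indecomposable nonprojective object of $\mathcal S(\Lambda)$ is the last term of an Auslander-Reiten sequence, and each indecomposable noninjective object is the first term of one.*

*Proof:* Only the second statement remains to be shown. An object consisting of two injective modules has the form $(N\subseteq N)\oplus(0\subseteq N')$ and is injective in $\mathcal S$, as in Step 2. So an indecomposable noninjective object $M$ is reduced.

Since $\tau_\Lambda$ is an equivalence, $M$ is stably isomorphic to $\tau_\Lambda(g)$ for some map $g\colon B\to C$. Adding a projective summand to $B$, we may assume that $g$ is onto. Theorem 3.1 and Lemma 1.2 give $M\cong\tau_{\mathcal S}(\operatorname{Ker}g\subseteq B)$. Being indecomposable, $M$ is the translate of an indecomposable summand of $(\operatorname{Ker}g\subseteq B)$. ✓

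**Corollary 4.2.** (The sixth power)
*If $\Lambda$ is a commutative uniserial algebra, then $\tau_{\mathcal S}^6(X)\cong X$ for each indecomposable nonprojective object $X$ of $\mathcal S(\Lambda)$.*

*Proof:* The ring $\Lambda$ is self-injective and $\nu$ is isomorphic to the identity, so $\tau_\Lambda\cong\Omega^2$. Moreover, $\Lambda$ is a proper factor ring of a discrete valuation ring $\mathcal O$, see [Hu]. Tensoring an $\mathcal O$-free resolution $0\to F_1\to F_0\to V\to0$ of a $\Lambda$-module $V$ with $\Lambda$ gives $\Omega^2V\cong\operatorname{Tor}_1^{\mathcal O}(\Lambda,V)\cong V$ in the stable category, naturally in $V$. By Theorem 3.1, therefore, $\tau_{\mathcal S}(Y)$ is stably isomorphic to $\operatorname{Cok}(Y)$ for each $Y=(U\subseteq V)$.

The stable category is triangulated, and $Y$ and $\operatorname{Cok}(Y)$ are the first two arrows of a triangle $U\to V\to V/U\to\Omega^{-1}U$, see [H, Chapter I]. An arrow determines its triangle up to isomorphism, so $\tau_{\mathcal S}$ acts on stable isomorphism classes by rotating triangles. Six rotations amount to applying $\Omega^{-2}$, which is isomorphic to the identity. Hence $\tau_{\mathcal S}^6(X)$ and $X$ are stably isomorphic.

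The first of these objects is reduced by Theorem 3.1 and Lemma 1.1. So is the second, because an object consisting of two injective modules is now projective. Lemma 1.2 finishes the proof. ✓
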